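\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\title{Nonlocal Bounded Variation via Off-Diagonal Test Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Variational models for images with sharp edges lead to fractional versions of the space of functions of bounded variation. Antil, D\'iaz, Jing and Schikorra proved that one of them, the Gagliardo-type space $bv^\alpha(\Omega)$, equals $W^{\alpha,1}(\Omega)$, with the same seminorm, for every open $\Omega\subseteq\R^n$ and every $\alpha\in(0,1)$. This note gives a short, self-contained proof in which the function is never approximated. Away from the diagonal, the difference quotient of any locally integrable function is locally integrable, and it suffices to test with a smoothed copy of its sign. As an application, the identity extends to symmetric kernels that are not translation invariant.
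\end{abstract}

\keywords{fractional BV, fractional divergence, Gagliardo seminorm}
\subjclass[2020]{46E35, 26B30, 26A33}

\maketitle
\tableofcontents

\section{Introduction}

Nonlocal energies are widely used to describe functions with jumps, for instance in image denoising and in the theory of minimal surfaces. Their local model is the total variation, the regularizer of Rudin--Osher--Fatemi \cite{ROF}. For an open set $\Omega\subseteq\R^n$ and $f\in L^1(\Omega)$ it is
\[
\operatorname{Var}(f;\Omega)=\sup\left\{\int_\Omega f\,\div\Phi\,dx:\ \Phi\in C_c^1(\Omega;\R^n),\ \|\Phi\|_{L^\infty}\le 1\right\}.
\]
The functions for which it is finite form $BV(\Omega)$, a strictly larger space than $W^{1,1}(\Omega)$.

Each choice of a fractional divergence in this formula produces a fractional $BV$ space. The Riesz divergence gives the space $BV^\alpha$ of Comi--Stefani \cite{CS19}. The two-point divergence of \cite{DGLZ13,MS18} gives the \emph{Gagliardo-type} space $bv^\alpha$, introduced by Antil--D\'iaz--Jing--Schikorra \cite{ADJS} and later used for image restoration flows in \cite{PT24}. The main theorem of \cite{ADJS} says that $bv^\alpha(\Omega)=W^{\alpha,1}(\Omega)$, with equal seminorms. We give a simpler proof of it in Section~\ref{s:main}, see Theorem~\ref{th:main}.

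The only earlier proof we know is the original one, which has three stages (we use the numbering of the arXiv version). First, the identity is proved for $f$ already in $W^{\alpha,1}$, by Fubini's theorem and $L^1$--$L^\infty$ duality \cite[Lemma~3.7]{ADJS}. Second, a general $f\in bv^\alpha$ is cut off and mollified on nested subdomains, and the variation of the approximants is estimated by moving both operations onto the test field \cite[Lemma~3.9]{ADJS}. Third, the first stage is applied to the approximants, and Fatou's lemma is used twice.

We show that the tools of the first stage already prove the whole theorem. Duality with smooth test functions requires only \emph{local} integrability on an open set. The quotient $(f(y)-f(x))/|x-y|^{n+\alpha}$ always has this property on $\Omega\times\Omega$ with the diagonal removed, and the diagonal is a null set. So there is no need to know in advance that $f\in W^{\alpha,1}$, and the second and third stages can be dropped.

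Testing with the sign of $f(y)-f(x)$ is a known idea. The closest instance we know is due to Maz\'on--Solera--Toledo \cite{MST20}, who use this sign, restricted to product sets, to obtain the dual formula for the total variation on random walk spaces. There the kernels are probability measures and the test fields need not be smooth, so the diagonal causes no difficulty. Sign fields also serve as calibrations for nonlocal perimeters in Cabr\'e \cite{C20} and Pagliari \cite{P20}. Mollifying a sign to compute an $L^1$ norm is a textbook device, and the symmetrization in Lemma~\ref{la:ibp} is the usual nonlocal integration by parts, cf.\ \cite{DGLZ13,MS18,ADJS}. What is added here is the observation that these devices, applied off the diagonal, suffice for the singular kernel.

Beyond basic integration theory we use only the $L^1$-convergence of mollifications. Unlike \cite[Lemma~3.9]{ADJS}, the argument does not rely on translation invariance of the kernel. Section~\ref{s:kernels} records the resulting extension, which is not needed for Theorem~\ref{th:main}.

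\section{Fractional variation in the Gagliardo sense}\label{s:main}

We first recall the definitions from \cite[Section~3]{ADJS}. Throughout, $\alpha\in(0,1)$, the set $\Omega\subseteq\R^n$ is open, and functions are real valued. A test field $\Phi\in C_c^\infty(\Omega\times\Omega)$ is extended by zero to $\R^{2n}$. Its fractional divergence is
\[
(\div_\alpha\Phi)(x):=-\int_{\R^n}\frac{\Phi(x,y)-\Phi(y,x)}{|x-y|^{n+\alpha}}\,dy.
\]

\begin{definition}
For $f\in L^1_{\loc}(\Omega)$ set
\begin{align*}
\var_\alpha(f;\Omega)&:=\sup\left\{\int_\Omega f\,\div_\alpha\Phi\,dx:\ \Phi\in C_c^\infty(\Omega\times\Omega),\ \|\Phi\|_{L^\infty}\le1\right\},\\
[f]_{W^{\alpha,1}(\Omega)}&:=\int_\Omega\int_\Omega\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dy\,dx.
\end{align*}
The spaces $bv^\alpha(\Omega)$ and $W^{\alpha,1}(\Omega)$ consist of those $f\in L^1(\Omega)$ for which the first, respectively the second, quantity is finite. Each is normed by adding $\|f\|_{L^1(\Omega)}$ to that quantity.
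\end{definition}

The integrals in the supremum converge, as Lemma~\ref{la:ibp} will show. The following is \cite[Theorem~3.4]{ADJS}, where it is stated for $f\in L^1(\Omega)$.

\begin{theorem}[Antil--D\'iaz--Jing--Schikorra]\label{th:main}
For every $\alpha\in(0,1)$, every open $\Omega\subseteq\R^n$ and every $f\in L^1_{\loc}(\Omega)$,
\[
\var_\alpha(f;\Omega)=[f]_{W^{\alpha,1}(\Omega)}\qquad\text{in }[0,\infty].
\]
In particular, $bv^\alpha(\Omega)=W^{\alpha,1}(\Omega)$ with equal norms.
\end{theorem}

For the proof, fix $f\in L^1_{\loc}(\Omega)$ and put
\[
U:=\{(x,y)\in\Omega\times\Omega:\ x\ne y\},\qquad g(x,y):=\frac{f(y)-f(x)}{|x-y|^{n+\alpha}}\quad\text{on }U.
\]
The set $U$ is open in $\R^{2n}$ and has full measure in $\Omega\times\Omega$. On each compact subset of $U$, the numerator of $g$ is integrable and the denominator is bounded away from zero. Hence
\begin{equation}\label{eq:g}
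g\in L^1_{\loc}(U)\qquad\text{and}\qquad [f]_{W^{\alpha,1}(\Omega)}=\iint_U|g|\,dy\,dx.
\end{equation}
We need one lemma, an integration by parts that asks for no regularity of $f$.

\begin{lemma}\label{la:ibp}
For every $\Phi\in C_c^\infty(\Omega\times\Omega)$,
\begin{equation}\label{eq:ibp}
\int_\Omega f\,\div_\alpha\Phi\,dx=\iint_U g(x,y)\,\frac{\Phi(x,y)-\Phi(y,x)}{2}\,dy\,dx,
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Choose a compact set $S\subset\Omega$ with $\supp\Phi\subset S\times S$. The function
\[
h(x,y):=\frac{\Phi(x,y)-\Phi(y,x)}{|x-y|^{n+\alpha}}
\]
vanishes outside $S\times S$ and satisfies $h(y,x)=-h(x,y)$. Since $\Phi$ is Lipschitz, its numerator is at most $L|x-y|$ in absolute value, for some constant $L$. As $\alpha<1$,
\begin{equation}\label{eq:h}
\sup_{x\in S}\int_S|h(x,y)|\,dy\le L\int_{\{|z|\le\diam S\}}|z|^{1-n-\alpha}\,dz<\infty.
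\end{equation}
Because $f\in L^1(S)$, it follows that $f(x)h(x,y)$ is integrable on $U$. Fubini's theorem and the exchange of $x$ and $y$ give
\[
\int_\Omega f\,\div_\alpha\Phi\,dx=-\iint_U f(x)h(x,y)\,dy\,dx=\iint_U f(y)h(x,y)\,dy\,dx.
\]
The average of the last two expressions is the right-hand side of \eqref{eq:ibp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\|\Phi\|_{L^\infty}\le1$, the fraction in \eqref{eq:ibp} has absolute value at most $1$. Thus $\var_\alpha(f;\Omega)\le[f]_{W^{\alpha,1}(\Omega)}$.

For the reverse inequality we use only fields $\Phi\in C_c^\infty(U)$. For these, $g\Phi$ is integrable by \eqref{eq:g}, and $-g(x,y)\Phi(y,x)=(g\Phi)(y,x)$ has the same integral as $g\Phi$. So \eqref{eq:ibp} becomes
\begin{equation}\label{eq:off}
\int_\Omega f\,\div_\alpha\Phi\,dx=\iint_U g\,\Phi\,dy\,dx\qquad\text{for all }\Phi\in C_c^\infty(U).
\end{equation}

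Let $K\subset U$ be compact, and choose $\eps_0>0$ so that the closed $\eps_0$-neighborhood $K'$ of $K$ lies in $U$. Let $\sigma:=\sgn g$ on $K$ and $\sigma:=0$ on $\R^{2n}\setminus K$. For $0<\eps<\eps_0$ set
\[
\Phi_\eps:=\eta_\eps*\sigma,
\]
where $\eta_\eps\ge0$ is the standard mollifier on $\R^{2n}$, with integral $1$ and support in the closed ball of radius $\eps$. Then $\Phi_\eps$ is smooth, $\supp\Phi_\eps\subset K'$ and $|\Phi_\eps|\le1$. Moreover, $\Phi_\eps\to\sigma$ in $L^1(\R^{2n})$, and hence almost everywhere along a sequence $\eps_j\to0$. The function $|g|\chi_{K'}$ is integrable by \eqref{eq:g}, so \eqref{eq:off} and dominated convergence yield
\[
\var_\alpha(f;\Omega)\ge\lim_{j\to\infty}\iint_U g\,\Phi_{\eps_j}\,dy\,dx=\iint_K|g|\,dy\,dx.
\]
The open set $U$ is the union of an increasing sequence of compact sets. Monotone convergence therefore gives $\var_\alpha(f;\Omega)\ge\iint_U|g|\,dy\,dx=[f]_{W^{\alpha,1}(\Omega)}$, whether or not this integral is finite.
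\end{proof}

\begin{remark}
The proof also shows that the supremum defining $\var_\alpha(f;\Omega)$ is unchanged if only fields vanishing near the diagonal are admitted.
\end{remark}

\section{Symmetric kernels and the fractional perimeter}\label{s:kernels}

The same argument covers kernels that depend on position and have no continuity.

\begin{proposition}\label{pr:kernel}
Let $k:\Omega\times\Omega\to[0,\infty)$ be Borel measurable, with $k(x,y)=k(y,x)$ and
\[
M_S:=\sup_{x\in S}\int_S|x-y|\,k(x,y)\,dy<\infty\qquad\text{for every compact }S\subset\Omega.
\]
Set $(\div_k\Phi)(x):=-\int_\Omega(\Phi(x,y)-\Phi(y,x))\,k(x,y)\,dy$. Then for every $f\in L^1_{\loc}(\Omega)$,
\[
\sup_{\substack{\Phi\in C_c^\infty(\Omega\times\Omega)\\ \|\Phi\|_{L^\infty}\le1}}\int_\Omega f\,\div_k\Phi\,dx=\int_\Omega\int_\Omega|f(x)-f(y)|\,k(x,y)\,dy\,dx\qquad\text{in }[0,\infty].
\]
\end{proposition}

\begin{proof}
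Replace $|x-y|^{-n-\alpha}$ by $k(x,y)$ in the definitions of $g$ and $h$. Apart from being symmetric and nonnegative, the kernel entered Section~\ref{s:main} only through \eqref{eq:h} and the local integrability in \eqref{eq:g}. The supremum in \eqref{eq:h} is now at most $LM_S$. Any compact $K\subset U$ lies in $\{(x,y)\in S\times S:|x-y|\ge\delta\}$ for some compact $S\subset\Omega$ and some $\delta>0$. By the symmetry of $k$,
\[
\iint_K|g|\,dy\,dx\le\frac{2}{\delta}\int_S|f(x)|\int_S|x-y|\,k(x,y)\,dy\,dx\le\frac{2M_S}{\delta}\,\|f\|_{L^1(S)}<\infty.
\]
The proofs of Lemma~\ref{la:ibp} and Theorem~\ref{th:main} now apply without further change.
\end{proof}

\begin{remark}
Let $A\subseteq\R^n$ be open and let $Q_A:=\{(x,y):x\ne y,\text{ and }x\in A\text{ or }y\in A\}$. Up to normalization, the Caffarelli--Roquejoffre--Savin perimeter \cite{CRS10} of a measurable set $E\subseteq\R^n$ relative to $A$ is
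\[
\Per_\alpha(E;A)=\iint_{Q_A}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+\alpha}}\,dy\,dx.
\]
Take $\Omega=\R^n$ and $f=\chi_E$, and let $k=|x-y|^{-n-\alpha}$ on $Q_A$ and $k=0$ elsewhere. Proposition~\ref{pr:kernel} then gives a dual formula for $\Per_\alpha(E;A)$. It includes the interactions across $\partial A$, and $E$ may have infinite measure.
\end{remark}

\end{document}
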